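# Model-based curve registration from three or four noisy observations per curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curve registration attributes the variation in a sample of curves partly to amplitude and partly to phase. Nonparametric guarantees that the data determine this split have required densely observed curves and amplitude variation of essentially rank one. We prove identifiability from a fixed number of noisy observations per curve, for Gaussian amplitude of any rank and independent warping functions with an arbitrary distribution. Three observations per curve suffice when the covariance with one endpoint is monotone, and two do not. Four suffice for an open and dense set of covariance functions. The nonparametric maximum likelihood estimator is consistent. In the monotone case, the minimax rate for estimating a Lipschitz base shape from $N$ curves is exactly $1/\log N$.

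## 1. Introduction

Children differ both in how much they grow and in when they grow. In a longitudinal study, each child may be measured only a few times, with error and at irregular ages. One would still like to tell the first kind of variation, amplitude, from the second, phase.

Without phase variation, the data $(t_{ij},y_{ij})$, $i=1,\dots,N$, $j=1,\dots,m$, are modelled as
$$y_{ij}=f_i(t_{ij})+\epsilon_{ij}.\tag{1}$$
Pooling across curves recovers the mean and covariance of the $f_i$s even when $m=2$ (Yao, Müller and Wang, 2005). Phase variation is introduced through random warping functions $h_i$:
$$y_{ij}=(f_i\circ h_i)(t_{ij})+\epsilon_{ij}.\tag{2}$$

When $m$ is small, individual curves cannot be smoothed and then aligned. One can still fit (2) directly, by likelihood or Bayesian methods (Brumback and Lindstrom, 2004; Telesca and Inoue, 2008; Rakêt, Sommer and Markussen, 2014; Gervini and Carter, 2014; Fu and Heckman, 2017; Matuk et al., 2022). It is then unclear whether the fitted split between amplitude and phase comes from the data or from the chosen splines and priors.

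Chakraborty and Panaretos (2021) ask which assumptions on $f_i$ make registration identifiable when the warps are unrestricted. They prove identifiability for fully observed curves of rank one, and give counterexamples in rank two. Fu and Heckman (2017) extend the positive result to include a random vertical shift. Wagner and Kneip (2019) study registration to low-dimensional spaces and meet the same barrier at rank one. Other results restrict the model: Claeskens, Devijver and Gijbels (2021) give identifiability conditions for a B-spline mixed model, and Bontemps and Gadat (2014) treat random shifts of a fixed curve in white noise. To our knowledge, there is no nonparametric identifiability result for (2) with $m$ bounded.

In this paper, we give such a result. We make two assumptions that are common in model-based registration: the amplitude is Gaussian, and it is independent of the warp. We restrict neither the rank of the amplitude nor the distribution of the warp. Section 2 shows that three or four observations per curve identify the model, and that two do not. Section 3 proves consistency of maximum likelihood and finds the optimal rate for the base shape. Proofs are in the Appendices.

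## 2. Model-based registration

The $N$ curves in (2) are independent and identically distributed, so we drop the index $i$. We assume throughout that

1. $f$ is a Gaussian process on $[0,1]$ with continuous paths, mean $\mu$ (the base shape) and covariance $K$;
2. $h$ is a random increasing homeomorphism of $[0,1]$ with distribution $\nu$, and $\mathrm E\,h^{-1}(x)=x$ for all $x$;
3. $t_1,\dots,t_m$ are drawn from a fixed distribution with support $[0,1]$, and $\epsilon_1,\dots,\epsilon_m$ are $N(0,\sigma^2)$ with $\sigma^2\ge0$;
4. $f$, $h$, the times and the errors are mutually independent.

The unknown parameter is $\theta=(\mu,K,\nu,\sigma^2)$. The shape-invariant model of Fu and Heckman (2017) has $f=a_{sh}+a_{sc}\mu$ and a spline warp with Dirichlet increments. Here $K$ may have infinite rank, and $h$ need not be differentiable.

The constraint on $h^{-1}$ only fixes the system time. For any random warp, $g=\mathrm E\,h^{-1}$ is a homeomorphism, and the pair
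$$(f\circ g^{-1},\ g\circ h)\tag{3}$$
satisfies the constraint and produces the same data as $(f,h)$. The constraint says that $h(U)$ is uniform when $U$ is uniform on $[0,1]$ and independent of $h$.

### 2.1. Identifiability

Write
$$v(x)=K(x,x),\qquad \Phi(x)=\big(K(0,x),\,K(1,x)\big).$$
We use one of two conditions on $K$.

* **(M)** At least one of $K(0,\cdot)$ and $K(1,\cdot)$ is strictly monotone.
* **(G)** $\Phi$ is continuously differentiable and $\Phi'$ never vanishes. There are only finitely many pairs $x<y$ with $\Phi(x)=\Phi(y)$, and $v(x)\ne v(y)$ for each of them.

Condition (M) holds for stationary processes with strictly decreasing covariance, including the Matérn and squared exponential families. It also holds for Brownian motion, its fractional and integrated versions, and random intercept and slope models. It is unaffected by (3). Condition (G) is generic.

**Proposition 2.1.** *In the space of continuously differentiable covariance functions on $[0,1]^2$, with the $C^1$ topology, (G) holds on an open and dense subset.*

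We mark the quantities of a second model with a tilde, and write $\overset d=$ for equality in distribution.

**Theorem 2.2.** *Suppose that $\theta$ and $\tilde\theta$ give the same distribution to $(t_j,y_j)_{j\le m}$, and that either*

1. *$m\ge3$ and $K$ satisfies (M); or*
2. *$m\ge4$, $K$ satisfies (G), and $\tilde\Phi$ has bounded variation.*

*Then $\mu=\tilde\mu$, $K=\tilde K$, $\sigma^2=\tilde\sigma^2$, and*
$$(h(s),h(t))\overset d=(\tilde h(s),\tilde h(t))\quad\text{for all } s,t.$$
*In case 1, all $(m-1)$-dimensional distributions of $h$ and $\tilde h$ agree.*

Thus the data determine the whole law of the amplitude, together with the mean and covariance functions of the warp. The second model is not required to satisfy (M) or (G).

**Corollary 2.2.1.** *Suppose that $K$ satisfies (M), or that $K$ satisfies (G) and $\tilde\Phi$ has bounded variation. Then $f\circ h\overset d=\tilde f\circ\tilde h$ if and only if $(f,h)\overset d=(\tilde f,\tilde h)$.*

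This is the conclusion of Theorem 2.1 of Fu and Heckman (2017), now at any rank. Neither result contains the other, since theirs allows non-Gaussian coefficients that depend on the warp. The number three in Theorem 2.2 cannot be reduced.

**Theorem 2.3.** *There are two models with $K\neq\tilde K$ that give the same distribution to the data when $m=2$. Both have smooth amplitudes and warps, and both satisfy (M) and (G).*

The proof of Theorem 2.2 starts from the fact that a warp cannot move an endpoint. Regressing $f$ on $f(0)$ gives
$$f(h(s))=f(0)\,\frac{K(0,h(s))}{K(0,0)}+W(h(s)),$$
where $W$ and $h$ are independent of $f(0)$. This is a regression with a random slope, and the slope depends on phase alone. Beran and Hall (1992) showed how to recover the distribution of such coefficients.

To reach the covariance we need two such regressions, at times $s$ and $t$. They share a regressor, and then the joint distribution of the coefficients is not identified in general (Masten, 2018). We overcome this by using the fact that the slopes lie on a curve. Where that curve crosses itself, we separate its branches by their variances, with an argument in the spirit of Hardy (1933).

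## 3. Estimation

For $L\ge 8$, let $\Theta_L$ consist of the parameters such that

* $\mu$ and $K$ are bounded by $L$ and are $L$-Lipschitz in each argument;
* $1/L\le\sigma^2\le L$;
* with probability one, $h$ and $h^{-1}$ are $L$-Lipschitz.

With uniform convergence for $\mu$ and $K$ and weak convergence for $\nu$, this set is compact. Write $h(\mathbf t)=(h(t_1),\dots,h(t_m))$, and let $\varphi$ denote the multivariate normal density. The marginal likelihood of one curve is
$$p_\theta(\mathbf y\mid\mathbf t)=\int\varphi\big(\mathbf y;\ \mu(h(\mathbf t)),\ K(h(\mathbf t),h(\mathbf t))+\sigma^2I\big)\,d\nu(h).$$
Let $\hat\theta_N$ maximize $\sum_i\log p_\theta(\mathbf y_i\mid\mathbf t_i)$ over a closed set $\Theta_{L,N}\subseteq\Theta_L$. We require these sets to contain a sequence converging to the true parameter. This allows both the fully nonparametric choice $\Theta_{L,N}=\Theta_L$ and approximating families of growing dimension.

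**Theorem 3.1.** *Suppose that $\theta\in\Theta_L$, and that either (M) holds and $m\ge3$, or (G) holds and $m\ge4$. With probability one, as $N\to\infty$ with $m$ fixed,*
$$\|\hat\mu_N-\mu\|_\infty+\|\hat K_N-K\|_\infty+|\hat\sigma_N^2-\sigma^2|\to0,$$
*and the fitted distribution of $(h(s),h(t))$ converges weakly to the true one for all $s,t$.*

Given Theorem 2.2, the proof is the classical argument of Kiefer and Wolfowitz (1956).

We next determine how fast the base shape can be learned. Let $\Theta_L^{\downarrow}$ be the subset of $\Theta_L$ on which $K(0,x)-K(0,y)\ge(y-x)/L$ for all $x<y$.

**Theorem 3.2.** *Fix $m\ge2$ and let the sampling times be uniform. There are constants $0<c<C<\infty$, depending only on $L$ and $m$, such that for all large $N$,*
$$\frac{c}{\log N}\le\inf_{\hat\mu}\ \sup_{\theta\in\Theta_L^\downarrow}\mathrm E_\theta\int_0^1|\hat\mu(x)-\mu(x)|\,dx\le\frac{C}{\log N}.$$

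The infimum is over all estimators. The rate is attained by a minimum distance estimator, whose analysis combines moment matching with polynomial approximation, as is done for normal mixtures by Wu and Yang (2020). The lower bound holds even when $K$, $\nu$ and $\sigma^2$ are known.

## 4. Discussion

For Gaussian amplitude independent of the warp, neither high rank nor sparse sampling prevents the separation of amplitude from phase. Under (M), warping costs exactly one extra observation per curve: model (1) needs two and model (2) needs three.

The cost in precision is much greater. In model (1) a Lipschitz mean can be estimated at a polynomial rate, while in model (2) the best rate is logarithmic. A faster guarantee for sparse registration must therefore rest on assumptions beyond those defining $\Theta_L^\downarrow$.

Several questions remain. We do not know whether three observations suffice under (G), and we have not determined the optimal rate for $K$. Both of our conditions need the endpoint values to be informative, so they exclude processes pinned at both ends, such as the Brownian bridge. We have also not addressed the computation of the estimators.

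## Appendix A. Proof of Theorem 2.2

Throughout, $U$ and $U'$ are uniform on $[0,1]$ and independent of each other and of everything else.

The conditional moment generating function of $\mathbf y$ given $\mathbf t$ is finite, and it is continuous in $\mathbf t$ by dominated convergence. The two models therefore agree for every $\mathbf t\in[0,1]^m$, including tied times and endpoints. When $t_1=t_2$ we have $\mathrm E(y_1-y_2)^2=2\sigma^2$, so $\sigma^2=\tilde\sigma^2$. Cancelling the generating function of the errors shows that $f\circ h$ and $\tilde f\circ\tilde h$ have the same $m$-dimensional distributions.

We use three lemmas.

**Lemma A.1.** *For times $s_1,\dots,s_k$ and real numbers $c_1,\dots,c_k$, put*
$$Z=\sum_j c_j\Phi(h(s_j)),\qquad S=\sum_j c_jf(h(s_j)).$$
*If $k+2\le m$, then $(Z,S)\overset d=(\tilde Z,\tilde S)$. If $k+1\le m$, the same holds with $Z$ replaced by either of its coordinates. The times may also be random, if they are independent of the amplitudes and warps.*

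*Proof.* For $a=(a_0,a_1)$ let $A=a_0f(0)+a_1f(1)$. Given $h$, the pair $(A,S)$ is normal with covariance $a\cdot Z$, and the distribution of $A$ does not depend on $h$. Hence
$$\frac{\mathrm E\,e^{A+\lambda S}}{\mathrm E\,e^{A}}=\mathrm E\,e^{\lambda a\cdot Z+\lambda S}.$$
Since $h$ fixes $0$ and $1$, the left side involves $f\circ h$ at $k+2$ times, or at $k+1$ times if $a_0$ or $a_1$ is zero. Replacing $a$ by $a/\lambda$ gives the joint moment generating function of $(Z,S)$ for $\lambda\ne0$, and by continuity for $\lambda=0$. For random times, integrate over them. ∎

**Lemma A.2.** *Let $\zeta$ be a finite signed measure with compact support in the $(p,r)$-plane, such that*
$$\int e^{\lambda p+\lambda^2r/2}\,d\zeta=0\quad\text{for all real }\lambda.$$
*If the support of $\zeta$ misses the line $r=r_0$, then the restrictions of $\zeta$ to $\{r<r_0\}$ and $\{r>r_0\}$ have the same property.*

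*Proof.* For some $\eta>0$, we have $|r-r_0|\ge2\eta$ on the support. The hypothesis extends to complex $\lambda$, so we may define an entire function by
$$G(\lambda)=\int_{r<r_0}e^{\lambda p+\lambda^2(r-r_0)/2}\,d\zeta=-\int_{r>r_0}e^{\lambda p+\lambda^2(r-r_0)/2}\,d\zeta .$$
Use the first expression when $\operatorname{Re}\lambda^2\ge0$ and the second otherwise. This gives
$$|G(\lambda)|\le C\exp\big(C|\lambda|-\eta|\operatorname{Re}\lambda^2|\big).$$
By the Paley–Wiener theorem, $G$ is the Fourier transform of a compactly supported function. That function is real analytic, because $G$ has Gaussian decay on the real line. So it vanishes, and $G=0$. ∎

**Lemma A.3.** *Assume (G). Let $\Xi$ be a finite signed measure on $[0,1]^2$ such that both marginals of $|\Xi|$ are atomless. Suppose that each $a\in[0,1]$ has arbitrarily small interval neighbourhoods $J$ in $[0,1]$ with the following property: for some open disc $B$ centred at $\Phi(a)$ and some $\tau_0>0$,*
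$$\int_{x\in J}F\big(\Phi(x)+\tau\Phi(y)\big)\,d\Xi(x,y)=0\quad\text{for all }F\in C_c^\infty(B),\ 0<|\tau|\le\tau_0.\tag{A.1}$$
*Then $\Xi=0$.*

*Proof.* Let $\Xi_1$ be the image of $\Xi$ under $(x,y)\mapsto(x,w)$, where $w=\Phi(y)$. This map is one-to-one outside finitely many lines $y=\text{const}$, which carry no mass. So it suffices to show that $\Xi_1=0$.

Suppose not, and let $a$ be the least $x$-coordinate of a point in the support of $\Xi_1$. Then $a<1$, since the line $x=1$ carries no mass. Choose $J$ so small that $\alpha\cdot\Phi'>0$ on $J$ for all $\alpha$ in an open ball $\mathcal A$ about $\Phi'(a)$. Choose $b\in J$ with $b>a$ and $\Phi([a,b])\subset B$. Let $\chi\in C_c^\infty(B)$ equal one near $\Phi([a,b])$.

Take $\alpha\in\mathcal A$ and a smooth function $g$ that vanishes on $[\alpha\cdot\Phi(b),\infty)$. Put $F(z)=\chi(z)g(\alpha\cdot z)$ in (A.1), and differentiate $n$ times at $\tau=0$. The region $x<a$ has no mass. For $x\in J$ with $x\ge b$, all derivatives of $F$ vanish at $\Phi(x)$. Therefore
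$$\int_{a\le x<b}g^{(n)}\big(\alpha\cdot\Phi(x)\big)\,(\alpha\cdot w)^n\,d\Xi_1=0 .$$
Here $g^{(n)}$ can be any smooth function vanishing on the same half-line, and $\alpha\cdot\Phi$ is strictly increasing on $[a,b]$. It follows that
$$\int_{x\in E}(\alpha\cdot w)^n\,d\Xi_1=0\quad\text{for every Borel set } E\subseteq[a,b).$$
This polynomial in $\alpha$ vanishes on an open set, so all its coefficients vanish. Thus every moment in $w$ of the restriction of $\Xi_1$ to $\{x\in E\}$ is zero. Since $w$ is bounded, $\Xi_1$ vanishes on $\{x<b\}$. This contradicts the choice of $a$. ∎

### Proof of case 1

Suppose that $\phi=K(0,\cdot)$ is strictly decreasing. The other possibilities are handled in the same way.

By Lemma A.1 and the Cramér–Wold theorem, $\phi\circ h$ and $\tilde\phi\circ\tilde h$ have the same $(m-1)$-dimensional distributions. Since $m-1\ge2$, almost surely $\tilde\phi\circ\tilde h$ is strictly decreasing on the rationals. So $\tilde\phi$ is strictly decreasing. Taking the random time $U$ gives $\phi(U)\overset d=\tilde\phi(U)$, and hence $\phi=\tilde\phi$. Applying $\phi^{-1}$ shows that the $(m-1)$-dimensional distributions of $h$ and $\tilde h$ agree.

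Lemma A.1 with $k=1$ now gives $(U,f(U))\overset d=(U,\tilde f(U))$. Thus $\mu=\tilde\mu$ and $v=\tilde v$ almost everywhere, and by continuity everywhere.

Let $q$ be the common distribution of $(h(U),h(U'))$ and $(\tilde h(U),\tilde h(U'))$. It has full support, because every warp is a homeomorphism. Apply Lemma A.1 at times $U,U'$, and compare the values of $\mathrm E(S^2e^{Z})$, with $Z$ replaced by its first coordinate. The mean and variance terms cancel, leaving
$$2c_1c_2\int(K-\tilde K)(x,y)\,e^{c_1\phi(x)+c_2\phi(y)}\,dq(x,y)=0\quad\text{for all }c_1,c_2 .$$
By uniqueness of Laplace transforms and injectivity of $\phi$, the measure $(K-\tilde K)\,dq$ is zero. Full support and continuity give $K=\tilde K$. ∎

### Proof of case 2

Let $\Lambda=(\Phi,\mu,v):[0,1]\to\mathbb R^4$, which is one-to-one by (G). We show in turn that

* (i) $\tilde\Lambda=\Lambda\circ\gamma$ for a continuous $\gamma:[0,1]\to[0,1]$ with $\gamma(U)\overset d=U$;
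* (ii) the identity of Lemma A.1 can be localized to one branch of $\Phi$;
* (iii) $\gamma$ is the identity, and the bivariate distributions of the warps agree;
* (iv) $K=\tilde K$.

**Step (i).** Lemma A.1 gives $(\Phi(U),f(U))\overset d=(\tilde\Phi(U),\tilde f(U))$. All fibres of $\Phi$ are finite. We check that the fibre of $\tilde\Phi$ over $\Phi(U)$ is also finite almost surely.

By Banach's indicatrix theorem, a continuous function of bounded variation takes almost every real value only finitely often. This applies to both coordinates of $\tilde\Phi$. Near each point, one coordinate of $\Phi$ is a diffeomorphism, so it pulls back the corresponding exceptional null set to a null set. This proves the claim.

Condition on $\Phi(U)=z$ in the first model and on $\tilde\Phi(U)=z$ in the second. For almost every $z$, we obtain two equal finite mixtures of normal distributions, possibly degenerate. Their mixing distributions agree (Teicher, 1963). Indeed, the functions $\lambda\mapsto e^{\lambda p+\lambda^2r/2}$ for distinct $(p,r)$ are linearly independent, as one sees by letting $\lambda\to\infty$.

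Hence $\Lambda(U)\overset d=\tilde\Lambda(U)$. Comparing supports shows that $\Lambda$ and $\tilde\Lambda$ have the same range, and we take $\gamma=\Lambda^{-1}\circ\tilde\Lambda$.

**Step (ii).** Let $(s,t)$ be a pair of random times with a bounded density on $[0,1]^2$, independent of the amplitudes and warps. Let $\pi$ and $\tilde\pi$ be the distributions of
$$\big(h(s),\,h(t),\,K(h(s),h(t))\big)\quad\text{and}\quad\big(\gamma(\tilde h(s)),\,\gamma(\tilde h(t)),\,\tilde K(\tilde h(s),\tilde h(t))\big).$$
Write $(x,y,\kappa)$ for the coordinates and $\Delta=\pi-\tilde\pi$. Under both measures, $\kappa$ is bounded. Also, $x$ and $y$ each have a density, because $h(U)$ and $\gamma(\tilde h(U))$ are uniform. Put
$$p_\tau=\mu(x)+\tau\mu(y),\qquad r_\tau=v(x)+2\tau\kappa+\tau^2v(y).$$
By (i) and Lemma A.1 with $(c_1,c_2)=(1,\tau)$, the identity
$$\int_{x\in J}F\big(\Phi(x)+\tau\Phi(y)\big)\,e^{\lambda p_\tau+\lambda^2r_\tau/2}\,d\Delta=0\tag{A.2}$$
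holds with $J=[0,1]$, for all real $\lambda,\tau$ and all bounded Borel $F$.

Fix $a\in[0,1]$, and let $a_1=a,a_2,\dots,a_l$ be the points of the fibre of $\Phi$ over $\Phi(a)$. By (G), there is $\eta>0$ such that the values $v(a_j)$ are more than $5\eta$ apart. Take arbitrarily small relatively open intervals $J_j\ni a_j$ on which $|v-v(a_j)|<\eta$.

By compactness, there are a disc $B$ centred at $\Phi(a)$ and a number $\tau_0>0$ such that, for $|\tau|\le\tau_0$ and on the support of $\Delta$,

* $\Phi(x)+\tau\Phi(y)\in B$ implies $x\in J_1\cup\dots\cup J_l$;
* $|r_\tau-v(x)|<\eta$.

Let $F\in C_c^\infty(B)$, and let $\zeta$ be the image of $F(\Phi(x)+\tau\Phi(y))\,d\Delta$ under $(p_\tau,r_\tau)$. The part of $\zeta$ coming from $x\in J_j$ lies in the strip $|r-v(a_j)|\le2\eta$, and these strips are disjoint. Apply Lemma A.2 just above and just below the strip of $a_1$. This shows that (A.2) holds with $J=J_1$, for all $F\in C_c^\infty(B)$, $|\tau|\le\tau_0$ and real $\lambda$.

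**Step (iii).** Set $\lambda=0$ in the localized identity. The $(x,y)$-marginal of $\Delta$ then satisfies the hypotheses of Lemma A.3, so it vanishes. The density of $(s,t)$ was arbitrary. Letting it concentrate at a point gives
$$(h(s),h(t))\overset d=\big(\gamma(\tilde h(s)),\gamma(\tilde h(t))\big)\quad\text{for all fixed }s,t.$$
So $\gamma\circ\tilde h$ is almost surely increasing on the rationals, and $\gamma$ is increasing. Since $\gamma(U)\overset d=U$, it is the identity. This proves $\mu=\tilde\mu$, $v=\tilde v$ and the claim about the warps.

**Step (iv).** Take $(s,t)=(U,U')$, and let $q$ be the common distribution of $(x,y)$. Differentiate the localized identity twice at $\lambda=0$. The exponential is replaced by $p_\tau^2+r_\tau$, which is $2\tau\kappa$ plus a function of $(x,y)$. The latter contributes nothing, by (iii). Dividing by $2\tau$ shows that $\Xi=(K-\tilde K)\,dq$ satisfies (A.1). By Lemma A.3, $\Xi=0$. Since $q$ has full support, $K=\tilde K$. ∎

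### Proof of Corollary 2.2.1

The "if" direction is immediate. For the converse, Theorem 2.2 gives $f\overset d=\tilde f$.

Choose $\alpha\in\mathbb R^2$ so that $\phi=\alpha\cdot\Phi$ is constant on no interval. This is possible because each interval with rational endpoints excludes at most one line of values of $\alpha$. Lemma A.1 now applies for every $k$, and gives $\phi\circ h\overset d=\phi\circ\tilde h$.

Suppose that $\phi\circ g=\phi$ for an increasing homeomorphism $g$. On a component of $\{x:g(x)\ne x\}$, the iterates of every point converge to the same endpoint, so $\phi$ would be constant there. Hence $g$ is the identity. The continuous map $h\mapsto\phi\circ h$ is therefore one-to-one, and it has a Borel inverse by the Lusin–Souslin theorem. Thus $\nu=\tilde\nu$, and independence completes the proof. ∎

## Appendix B. Proofs of Proposition 2.1 and Theorem 2.3

### Proof of Proposition 2.1

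Call a $C^1$ curve $[0,1]\to\mathbb R^2$ *normal* if it is an immersion whose only self-intersections are finitely many transversal double points, none involving an endpoint. By standard transversality theory, normal curves form an open and dense set in $C^1$, and their double points move continuously (Whitney, 1937; Hirsch, 1976, Chapter 3). The covariances for which $\Phi$ is normal and (G) holds therefore form an open set.

For density, fix $K$ and $\varepsilon>0$. The curve $\Phi^0(x)=\Phi(x)+\varepsilon(1-x,x)$ has distinct endpoints, since these are the rows of a positive definite matrix. Choose a normal curve $\Phi^*$ with the same endpoints as $\Phi^0$ and within $\varepsilon$ of it in $C^1$. Such a curve is obtained by taking a sufficiently close normal curve and correcting its endpoints with a similarity of the plane.

Put $(\psi_0,\psi_1)=(\Phi^*-\Phi)/\varepsilon$. This pair is bounded in $C^1$ uniformly in $\varepsilon$, and it equals $(1,0)$ at $0$ and $(0,1)$ at $1$. So the covariance
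$$K(x,y)+\varepsilon\psi_0(x)\psi_0(y)+\varepsilon\psi_1(x)\psi_1(y)$$
has endpoint curve $\Phi^*$.

Finally, take a smooth $\psi_2$ that vanishes at $0$ and $1$, and whose square has distinct values at the times of the double points. Adding $\varepsilon'\psi_2(x)\psi_2(y)$ leaves $\Phi^*$ unchanged. It gives (G) for all but finitely many $\varepsilon'>0$. ∎

### Proof of Theorem 2.3

We construct two models, indexed by a sign $\varsigma$. Let $z_1=1/4$, $z_2=3/4$ and $I_l=[z_l-1/8,z_l+1/8]$.

*The warps.* Let $b_l$ be smooth and supported in $I_l$, with $0\le b_l\le1$ and $b_l=1$ within $1/16$ of $z_l$. Fix $0<\delta\le1/48$ with $\delta|b_l'|<1$. Let $e_1$ be a fair random sign, and put
$$e_2=\varsigma e_1,\qquad h(s)=s+\delta e_1b_1(s)+\delta e_2b_2(s).$$
Then $h$ maps each $I_l$ onto itself and fixes all other points.

*The amplitudes.* Let $\beta$ be smooth, with $0\le\beta\le1$, and positive exactly on $(-\delta,\delta)$. For $e=\pm1$ put $\beta_{l,e}(x)=\beta(x-z_l-e\delta)$. Let $\phi(x)=2-x$. Let $\psi$ be smooth, with $\psi(0)=0$, $\psi=\phi$ on $I_1$ and $\psi=-\phi$ on $I_2$. With independent standard normal coefficients, set
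$$f=\xi_1\phi+\xi_2\psi+\xi_3r_1+\xi_4r_2+\sum_{e=\pm1}\zeta_e\big(\beta_{1,e}+\beta_{2,-\varsigma e}\big).$$
Here $r_1$ and $r_2$ are smooth, supported in $(0,1/2)$ and $(1/2,1)$ respectively, and chosen so that $v=10$ on $I_1\cup I_2$. This is possible because the other terms contribute at most $9$ to the variance there.

In both models $K(0,x)=2(2-x)$, so (M) and (G) hold. The two covariances agree outside $I_1\times I_2$ and its transpose. On $I_1\times I_2$,
$$K(x,y)=\sum_e\beta_{1,e}(x)\,\beta_{2,-\varsigma e}(y),$$
and the value at $(z_1+\delta,z_2+\delta)$ depends on $\varsigma$.

*Equality of the bivariate distributions.* Unless one of $s,t$ lies in $I_1$ and the other in $I_2$, the pair $(h(s),h(t))$ depends on at most one fair sign. It also stays where the two covariances agree. So the two models agree at such $(s,t)$.

Now let $s\in I_1$ and $t\in I_2$. For $u\in I_l$ we have
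$$\beta_{l,e}(h(u))=\beta\big(u-z_l+(e_l-e)\delta\big).$$
Indeed, $h(u)=u+e_l\delta$ when $|u-z_l|\le3\delta$, and otherwise both sides vanish. Write $A_j=\beta(s-z_1+j\delta)$ and $B_j=\beta(t-z_2+j\delta)$. Given $e_1$, the pair $(f(h(s)),f(h(t)))$ is centred normal, with variances $10$ and covariance
$$\sum_eA_{e_1-e}B_{\varsigma(e_1+e)}=A_0B_{2\varsigma e_1}+A_{2e_1}B_0 .$$
If $A_0=0$, this does not involve $\varsigma$. If $A_0\ne0$, then $A_{\pm2}=0$, and the distribution of $A_0B_{2\varsigma e_1}$ does not depend on $\varsigma$. So the models agree here too.

Finally, $g=\mathrm E\,h^{-1}$ is the same smooth diffeomorphism in both models. Applying (3) enforces the constraint on $h^{-1}$ and preserves all of the above. We give both models the same error variance. ∎

## Appendix C. Proofs of Theorems 3.1 and 3.2

### Proof of Theorem 3.1

On the compact set $\Theta_L$, the function $\log p_{\theta'}(\mathbf y\mid\mathbf t)$ is continuous in $\theta'$ and bounded in absolute value by $C(1+|\mathbf y|^2)$. By the uniform strong law of large numbers, the average log-likelihood converges uniformly, almost surely, to the continuous function
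$$\ell(\theta')=\mathrm E_\theta\log p_{\theta'}(\mathbf y\mid\mathbf t).$$
The sets $\Theta_{L,N}$ contain a sequence tending to $\theta$, so every limit point $\tilde\theta$ of $\hat\theta_N$ has $\ell(\tilde\theta)\ge\ell(\theta)$. The Kullback–Leibler divergence between the two models is therefore zero.

Since $\tilde K$ is Lipschitz, Theorem 2.2 applies. Every limit point thus has the true $\mu$, $K$, $\sigma^2$ and bivariate warp distributions. Compactness gives the result. ∎

### Proof of Theorem 3.2: upper bound

The constant $C$ depends only on $L$ and may change from line to line. Let $n=\lfloor\eta\log N\rfloor$, with $\eta>0$ to be chosen, and let $\delta=N^{-1/3}$. Let $\|\cdot\|_{\mathbb T}$ be the $L^1$ norm for the uniform probability measure on the torus
$$\mathbb T=\{(a,b)\in\mathbb C^2:|a|=|b|=\sqrt n\}.$$
Define
$$M_\theta(a,b)=\mathrm E_\theta\big(e^{ay_1+by_2}\mid t_1=0\big),\qquad \hat M(a,b)=\frac1{N\delta}\sum_{i=1}^N 1\{t_{i1}\le\delta\}\,e^{ay_{i1}+by_{i2}} .$$
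Let $\tilde\theta$ be a measurable minimizer of $\|\hat M-M_{\theta'}\|_{\mathbb T}$ over the compact set $\Theta_L^\downarrow$. Our estimator is $\tilde\mu$.

*Stochastic error.* Given $h$ and the times, the generating function is the exponential of a quadratic polynomial in $(a,b)$, whose coefficients are bounded and Lipschitz in $t_1$. So on $\mathbb T$, the bias of $\hat M$ is at most $e^{Cn}\delta$ and its variance is at most $e^{Cn}/(N\delta)$. By the triangle inequality, $d=\|M_{\tilde\theta}-M_\theta\|_{\mathbb T}$ satisfies
$$\mathrm E\,d\le e^{Cn}N^{-1/3}.$$

*Matching moments.* Put $\phi=K(0,\cdot)$. Since $h(t_2)$ is uniform,
$$R_\theta(a,b):=\frac{M_\theta(a,b)}{M_\theta(a,0)}=e^{\sigma^2b^2/2}\int_0^1\exp\big\{ab\,\phi(x)+b\mu(x)+b^2v(x)/2\big\}\,dx .$$
On $\mathbb T$, the numerator has modulus at most $e^{Cn}$, and the denominator has modulus between $e^{-Cn}$ and $e^{Cn}$. The denominator is also the average of the numerator over $|b|=\sqrt n$. Hence $\|R_{\tilde\theta}-R_\theta\|_{\mathbb T}\le e^{Cn}d$.

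The coefficients of $a^kb^k$ and $a^kb^{k+1}$ in $R_\theta$ are $\int\phi^k/k!$ and $\int\phi^k\mu/k!$. For $k\le2n$ we have $k!/n^k\le4^n$. Cauchy's formula therefore shows that $\int\phi^k$ and $\int\phi^k\mu$ differ from their counterparts under $\tilde\theta$ by at most $e^{Cn}d$.

The absolute values of the coefficients of a polynomial $P$ of degree at most $2n$ sum to at most $e^{Cn}\|P\|$, where $\|P\|$ is its supremum norm on $[-L,L]$. So, with $d'=e^{Cn}d$,
$$\Big|\int P(\phi)-\int P(\tilde\phi)\Big|+\Big|\int P(\phi)\mu-\int P(\tilde\phi)\tilde\mu\Big|\le d'\|P\|.\tag{C.1}$$
Choose $\eta$ so small that $\mathrm E\,d'\le N^{-1/4}$.

*Approximation.* By Jackson's theorem, each $1$-Lipschitz function on $[-L,L]$ is within $C/n$ of a polynomial of degree at most $n$. Since $\phi$ and $\tilde\phi$ are both decreasing, $\|\phi-\tilde\phi\|_1$ is the Wasserstein distance between $\phi(U)$ and $\tilde\phi(U)$. Kantorovich–Rubinstein duality and (C.1) give
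$$\|\phi-\tilde\phi\|_1\le C(n^{-1}+d').\tag{C.2}$$

Write $\mu=G\circ\phi$ and $\tilde\mu=\tilde G\circ\tilde\phi$. The functions $G$ and $\tilde G$ can be taken bounded by $L$ and Lipschitz with constant $L^2$ on $[-L,L]$. Let $P$ and $\tilde P$ be polynomials of degree at most $n$ within $C/n$ of them. Put $Q=P-\tilde P$ and $A=\|Q(\phi)\|_2$. By (C.1), $\|Q(\tilde\phi)\|_2^2\le A^2+Cd'$, and
$$\begin{aligned}A^2&=\int Q(\phi)\{\mu-\tilde P(\phi)\}+\int Q(\phi)\{P(\phi)-\mu\}\\&\le\int Q(\tilde\phi)\{\tilde\mu-\tilde P(\tilde\phi)\}+Cd'+CA/n\\&\le C(A+\sqrt{d'})/n+Cd'.\end{aligned}$$
Thus $A\le C(n^{-1}+\sqrt{d'})$. Together with (C.2), this gives
$$\|\mu-\tilde\mu\|_1\le\|G(\phi)-\tilde G(\phi)\|_1+\|\tilde G(\phi)-\tilde G(\tilde\phi)\|_1\le C\big(n^{-1}+\sqrt{d'}+d'\big).$$
Taking expectations proves the upper bound. ∎

### Proof of Theorem 3.2: lower bound

Constants may now depend on $m$. Let $n=\lceil2\log N\rceil$ and $\omega=An$, with $A\ge\pi$ to be chosen. Put
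$$z(x)=\log\frac{x}{1-x},\qquad h_u(s)=\frac{se^u}{1-s+se^u},$$
so that $z(h_u(s))=z(s)+u$.

Consider two models that share $\sigma^2=1$, the covariance $K(x,y)=(2-x)(2-y)$ and the warp $h=h_{u_J}$. Here $u_j=\pi j/\omega\in[0,1]$, and $J$ is binomial with parameters $n$ and $1/2$. Their means are
$$\mu_\pm(x)=\pm\,\omega^{-1}x(1-x)\cos(\omega z(x)),$$
extended by zero at the endpoints. These functions are $2$-Lipschitz.

The slopes of $h$ and of $g=\mathrm E\,h^{-1}$ lie in $[1/e,e]$. After applying (3), both models therefore belong to $\Theta_L^\downarrow$. Their means are then at $L^1$ distance at least $c/\omega$, because $\int_0^1 x(1-x)|\cos(\omega z(x))|\,dx\to1/(3\pi)$. Since (3) does not change the data, we compare the likelihoods before applying it.

Fix $\mathbf t\in(0,1)^m$. Let $G_\pm(u)$ be the normal density at $\mathbf y$ with covariance $K(h_u(\mathbf t),h_u(\mathbf t))+I$ and mean vector
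$$\Big(\pm\,\omega^{-1}h_u(t_l)\{1-h_u(t_l)\}\cos(\omega z(t_l))\Big)_{l\le m}.$$
We have $\cos(\omega z(h_{u_j}(t)))=(-1)^j\cos(\omega z(t))$. Consequently
$$p_+(\mathbf y\mid\mathbf t)-p_-(\mathbf y\mid\mathbf t)=2^{-n}\sum_{j=0}^n(-1)^j\binom nj(G_+-G_-)(u_j).$$
The sum is an $n$th finite difference with step $\pi/\omega$. So the right side is at most
$$\Big(\frac{\pi}{2\omega}\Big)^n\sup_{0\le u\le1}\big|(G_+-G_-)^{(n)}(u)\big|$$
in absolute value.

The function $u\mapsto h_u(s)$ is holomorphic on $|\operatorname{Im}u|<1$ and bounded there by $1/\cos1$, uniformly in $s$. For real $u$, the covariance matrix lies between $I$ and $(4m+1)I$. Hence there is $\rho>0$, depending only on $m$, such that $G_\pm$ extend holomorphically to the complex $\rho$-neighbourhood of $[0,1]$, where
$$|G_\pm(u)|\le Ce^{-|\mathbf y|^2/C}$$
uniformly in $\mathbf t$ and $\omega$. Cauchy's estimate and $n!\le n^n$ give
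$$\int|p_+(\mathbf y\mid\mathbf t)-p_-(\mathbf y\mid\mathbf t)|\,d\mathbf y\le C\Big(\frac{\pi}{2\rho A}\Big)^n\le Ce^{-n},$$
once $A\ge e\pi/(2\rho)$.

The total variation distance between the two samples of $N$ curves is thus at most $CNe^{-n}\le C/N$. By Le Cam's two-point inequality, every estimator has risk at least a constant multiple of $1/\omega$ in one of the two models. Since $\omega$ has order $\log N$, the lower bound follows. ∎
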